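\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\qb}{\overline{\mathbb{Q}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Infinite orthogonal families in IFS]{Infinite orthogonal families and $p$-adic orbits in affine iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An expansive integer matrix $R$ and a finite set $B$ of integer vectors determine a self-affine measure $\mu_B$. J.-L.~Li conjectured that $L^2(\mu_B)$ cannot contain infinitely many mutually orthogonal exponentials unless $|B|$ is a sum of prime divisors of $\det R$. We disprove this in every dimension $d\geq2$. We then decide, for every planar pair $(R,B)$, whether an infinite orthogonal family exists. It does if and only if either $\hat\mu_B$ vanishes at an integer point, or $\det R$ divides $(\tr R)^2$, no power of $R$ is scalar, and the mask of $B$ vanishes on a rational line whose normal is not an eigenvector of $R$. In every dimension, we prove that an integer zero of $\hat\mu_B$ is necessary and sufficient when $R$ has a scalar power, or when the mask vanishes on no line. Li's conjecture is true in these cases.
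\end{abstract}

\maketitle \tableofcontents

\section{Introduction}\label{intro}

Jorgensen and Pedersen \cite{JoPe98} found that the Cantor measure in base four has an orthonormal basis of exponentials, while in base three no three exponentials are mutually orthogonal. Both measures come from an affine iterated function system, given by an expansive integer matrix $R$ and a finite set of digits $B\subset\bz^d$. When the invariant measure $\mu_B$ has such a basis it is called spectral. This is the case whenever $R$ and $B$ belong to a Hadamard triple \cite{DHL19}. Our subject is the more basic question of whether $L^2(\mu_B)$ contains any infinite orthogonal family of exponentials.

Dutkay and Jorgensen \cite[Theorem 3.1]{DuJo07} gave the principal tool for showing that it does not. A difference of two orthogonal frequencies lies on the orbit, under $R^T$, of the zero set of a trigonometric polynomial $m_B$, the mask. If this orbit keeps away from $\bz^d$, then the pigeonhole principle bounds the number of frequencies. In the other direction, an orbit which hits $\bz^d$ produces an infinite orthogonal family. The difficult case lies in between: when $m_B$ has a continuum of zeroes, the orbit may come arbitrarily close to $\bz^d$ and never meet it.

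{\bf Li's conjecture.} If the orbit hits $\bz^d$, then a sum of $|B|$ roots of unity vanishes, and by a theorem of Lam and Leung \cite{LaLe00}, $|B|$ is a sum of prime divisors of $\det R$. J.-L.~Li \cite{Li08} conjectured that whenever $|B|$ is \emph{not} such a sum, all orthogonal families of exponentials in $L^2(\mu_B)$ are finite, and so $\mu_B$ is not spectral.

The conjecture has been confirmed for many systems whose masks have finitely many zeroes modulo $\bz^d$; see \cite{Li08,Li15,LDL17}. For collinear digits, where the mask vanishes on hyperplanes, it is known for special matrices \cite{LiWe12,LiLu17}. As far as we know, it has remained open even for two digits in the plane. Closest to our examples is a result of Q.~Wang and Li \cite{WaLi20}, who found arbitrarily large finite orthogonal families on certain spatial Sierpinski gaskets with even determinant.

We have three main results. Theorem \ref{thinf} constructs infinite orthogonal families from orbits that need not meet $\bz^d$. It shows that the conjecture is false, for instance for
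$$R=\begin{bmatrix}3&1\\0&3\end{bmatrix},\qquad B=\{(0,0),(0,1)\}.$$
Theorem \ref{thgen} shows, in any dimension, that such families can exist only if $m_B$ vanishes on an affine subspace whose direction is not periodic under $R^T$. Theorem \ref{thplane} gives a necessary and sufficient condition for all planar systems, with no hypothesis on the digits.

We follow the orbit of the zero set as in \cite{DuJo07}, but we also look at it $p$-adically. The orbit of a line of zeroes can be dense in an open $p$-adic cone, and this leaves room to add new frequencies one at a time. The computation behind this is Skolem's $p$-adic interpolation of linear recurrences. For the converse we again use the pigeonhole principle. The boxes are now the solutions of a unit equation, which are counted by a theorem of Evertse, Schlickewei and Schmidt \cite{ESS02}. Ramsey's theorem was applied to orthogonal exponentials before, for example in \cite{AnWa21}, and our splitting of vanishing sums by Galois theory is in the manner of Mann \cite{Man65} and Laurent \cite{Lau84}.

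\section{Affine iterated function systems}\label{affi}

In this section we fix the notation, recall the standard source of infinite orthogonal families, and name the planar matrices for which there is a second source.

Let $R$ be a $d\times d$ integer matrix whose eigenvalues all have modulus greater than $1$, and put $S=R^T$. Let $B\subset\bz^d$ have $N\geq2$ elements. The invariant measure $\mu_B$ is the probability measure determined by
$$\int f\,d\mu_B=\frac1N\sum_{b\in B}\int f(R^{-1}(x+b))\,d\mu_B(x),\quad(f\in C_c(\br^d)).$$
With $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$, its Fourier transform is
$$\hat\mu_B(x)=\prod_{n=1}^\infty m_B(S^{-n}x),\qquad m_B(x)=\frac1N\sum_{b\in B}\ee(b\cdot x).$$
The product converges absolutely, so it vanishes only when a factor does. We call $\Lambda\subset\br^d$ an \emph{orthogonal set} if the functions $\ee(\lambda\cdot x)$, $\lambda\in\Lambda$, are mutually orthogonal in $L^2(\mu_B)$. Equivalently, for all distinct $\lambda,\lambda'\in\Lambda$,
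\begin{equation}\label{eqorth}
m_B(S^{-n}(\lambda-\lambda'))=0\quad\text{for some }n\geq1.
\end{equation}

\begin{definition}
The pair $(R,B)$ has an \emph{integer zero} if $\hat\mu_B(z)=0$ for some $z\in\bz^d$. We write $W(R)$ for the set of all sums of prime divisors of $\det R$, with repetitions allowed.
\end{definition}

The next lemma is well known; compare \cite[Proposition 5.3]{DuJo07}.

\begin{lemma}\label{lemint}
If $(R,B)$ has an integer zero, then there is an infinite orthogonal set, and $N\in W(R)$.
\end{lemma}

\begin{proof}
Let $m_B(S^{-n}z)=0$ with $z\in\bz^d$. For $0\leq k<l$ we have
$$S^{-(k+1)n}(S^{kn}z-S^{ln}z)\in S^{-n}z+\bz^d.$$
So the points $S^{kn}z$, $k\geq0$, form an infinite orthogonal set. The main theorem of \cite{LaLe00} says that if a sum of $N$ roots of unity of order dividing $M$ vanishes, then $N$ is a sum of prime divisors of $M$. Apply it with $M=|\det R|^n$.
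\end{proof}

\begin{definition}\label{defexc}
Let $d=2$. The matrix $R$ is \emph{exceptional} if $\det R$ divides $(\tr R)^2$ and no positive power of $R$ is a scalar matrix.
\end{definition}

An exceptional matrix has real eigenvalues. Otherwise $(\tr R)^2/\det R$ would be $0$, $1$, $2$ or $3$, the ratio of the two distinct eigenvalues would be a root of unity, and $R$ would have a scalar power. Note also that if a $2\times2$ matrix $R$ has no scalar power, then every eigenvector of a power $R^k$, $k\neq0$, is an eigenvector of $R$. This is because the eigenspaces of $R^k$ are lines, and $R$ preserves them.

\section{Infinite orthogonal families}\label{inf}

Here we construct the counterexamples. As usual, $\bq_p$ and $\bz_p$ denote the $p$-adic numbers and integers.

\begin{theorem}\label{thinf}
Let $d=2$ and let $R$ be exceptional. Suppose that $m_B$ vanishes on a line $\{x\,|\,v\cdot x=w\}$, where $w\in\bq$ and $v\in\bz^2\setminus\{0\}$ is not an eigenvector of $R$. Then there is an infinite orthogonal set.
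\end{theorem}

\begin{proof}
\emph{Step 1: coordinates.} We may take $v$ primitive. By periodicity, $m_B(x)=0$ whenever $v\cdot x\in w+\bz$. Put $\delta=\det R$, and let $P$ be the set of primes which divide $\delta$ or the denominator of $w$.

The non-scalar matrix $T=\delta R^{-2}$ has determinant $1$ and integer trace $(\tr R)^2/\delta-2$. It is therefore conjugate to a matrix in $SL_2(\bz)$, which has finite order modulo every positive integer. So we can choose $k\geq1$ such that the integers $s=\tr T^k-2$ and $\Delta=\delta^k$ satisfy
$$p^2\mid s\quad(p\in P),\qquad (\Delta-1)w\in\bz_p\quad(p\in P,\ p\nmid\delta).$$
Let $A=T^k-I$. The Cayley--Hamilton theorem gives $A^2=s(A+I)$. For $x\in\br^2$ set $y_l=A^lv\cdot x$, so that
$$y_{l+2}=s(y_{l+1}+y_l),\quad(l\geq0).$$
Since $v$ and $Av$ are independent, $y=(y_0,y_1)$ is a system of coordinates for $x$. For $m\geq0$,
$$f_y(m):=\sum_{l\geq0}\binom ml y_l=T^{km}v\cdot x=\Delta^m\,v\cdot S^{-2km}x.$$
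The recurrence shows that $f_y(m)=a_my_0+b_my_1$, with $a_m,b_m\in\bz$ and $a_m\equiv1\pmod p$ for $p\in P$. We use the same formulas when $y\in\bq_p^2$.

Let $\bz[1/P]$ be the ring of rationals whose denominators involve only primes in $P$. If $y\in\bz[1/P]^2$ and $m\geq1$ satisfy
\begin{equation}\label{eqloc}
f_y(m)\in\Delta^m(w+\bz_p)\quad\text{for all }p\in P,
\end{equation}
then the rational number $\Delta^{-m}f_y(m)-w$ is integral at every prime, and so it is an integer. Hence $\hat\mu_B(x)=0$.

Embed $\bz[1/P]^2$ diagonally in $X=\prod_{p\in P}\bq_p^2$. It is dense, by the Chinese remainder theorem. Let $D$ be the set of $y\in X$ which satisfy \eqref{eqloc} for some $m\geq1$, the condition at $p$ being imposed on the $p$-component of $y$. Let
$$\Omega=\{y\in X\,|\,|y_1|_p>\max(|y_0|_p,|w|_p)\text{ for all }p\in P\}.$$
Both sets are open.

\emph{Step 2: $D\cap\Omega$ is dense in $\Omega$.} Fix $y\in\Omega$ and $p\in P$. Since $|s|_p\leq1/4$, we have $|y_l|_p\leq4^{-\lfloor l/2\rfloor}|y_1|_p$ for all $l$. For $m\geq0$ and $g\geq1$,
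$$\binom{m+g}l-\binom ml=\sum_{i=1}^l\frac gi\binom{g-1}{i-1}\binom m{l-i},$$
and this has $p$-adic absolute value at most $l|g|_p$. But $l\,4^{-\lfloor l/2\rfloor}<1$ for $l\geq2$. So the term $l=1$ dominates in $f_y(m+g)-f_y(m)$, and
$$|f_y(m+g)-f_y(m)|_p=|y_1|_p\,|g|_p.$$
Put $w_p=0$ if $p\mid\delta$, and $w_p=w$ otherwise. Then $m\mapsto(f_y(m)-w_p)/y_1$ is a $p$-adic isometry from the non-negative integers into $\bz_p$. It therefore permutes the residue classes modulo $p^\nu$, for each $\nu$. By the Chinese remainder theorem there are integers $m_\nu\geq\nu$ such that
$$|f_y(m_\nu)-w_p|_p\leq p^{-\nu}|y_1|_p\quad\text{for all }p\in P.$$

Let $c_{p,\nu}=\Delta^{m_\nu}w$ if $p\mid\delta$, and $c_{p,\nu}=w$ otherwise. In both cases $c_{p,\nu}\in\Delta^{m_\nu}(w+\bz_p)$, and $c_{p,\nu}\to w_p$ in $\bq_p$ as $\nu\to\infty$. In each component of $y$, replace $y_0$ by
$$y_0+a_{m_\nu}^{-1}\bigl(c_{p,\nu}-f_y(m_\nu)\bigr).$$
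The new point satisfies \eqref{eqloc} with $m=m_\nu$. Since $|a_{m_\nu}|_p=1$, it tends to $y$ as $\nu\to\infty$.

\emph{Step 3: induction.} Start with $y^{(1)}=0$, and suppose that $y^{(1)},\dots,y^{(j)}\in\bz[1/P]^2$ have been chosen. The open set $\bigcap_{i\leq j}(y^{(i)}+\Omega)$ is not empty: it contains each point with $y_0=0$ and all $|y_1|_p$ large enough. By Step 2, each of the open sets $y^{(i)}+D$ meets it in a dense subset. Thus $\bigcap_{i\leq j}(y^{(i)}+D)$ is open and non-empty, and we choose $y^{(j+1)}\in\bz[1/P]^2$ in it.

By Step 1, $\hat\mu_B$ vanishes at the difference of any two of the points of $\br^2$ with coordinates $y^{(1)},y^{(2)},\dots$. These points are therefore distinct, and they form an orthogonal set.
\end{proof}

\begin{example}\label{excounter}
Let $N\geq2$, let $p$ be a prime not dividing $N$, and take
$$R=\begin{bmatrix}p&1\\0&p\end{bmatrix},\qquad B=\{(0,0),(0,1),\dots,(0,N-1)\}.$$
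Then $R$ is exceptional, $v=(0,1)$ is not an eigenvector, and $m_B$ vanishes on the line $x_2=1/N$. So there is an infinite orthogonal set, although $N\notin W(R)$. \emph{Li's conjecture is false.}

The digits need not be collinear. For $p=3$ we may use $B=\{0,1\}^2$, whose mask vanishes on $x_2=1/2$. If $\Lambda$ is the resulting orthogonal set, then $\Lambda\times\{0\}$ is orthogonal for the matrix $R\oplus3I_{d-2}$ and the $2^d$ digits $\{0,1\}^d$. This gives a counterexample in each dimension $d\geq2$.
\end{example}

\section{Orbits and vanishing sums}\label{orb}

We return to arbitrary $d$, and show that a moving subspace of zeroes, such as the line in Theorem \ref{thinf}, is present in every example without an integer zero.

\begin{theorem}\label{thgen}
Suppose that there is an infinite orthogonal set and that $(R,B)$ has no integer zero. Then there is a subspace $E\subset\bq^d$, spanned by differences of digits and invariant under no positive power of $R$, such that $m_B$ vanishes on a translate of $E^\perp\subset\br^d$.

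In particular, assume that some positive power of $R$ is scalar, or that $m_B$ vanishes on no line. Then an infinite orthogonal set exists if and only if $(R,B)$ has an integer zero, and Li's conjecture holds for $(R,B)$.
\end{theorem}

Let $\lambda_1,\lambda_2,\dots$ be the distinct points of an infinite orthogonal set. For $i<j$ use \eqref{eqorth} to choose $n(i,j)\geq1$ such that
$$z_{ij}:=S^{-n(i,j)}(\lambda_j-\lambda_i)$$
is a zero of $m_B$. Partition $B$ into \emph{blocks}, so that the sum of $\ee(b\cdot z_{ij})$ over each block vanishes and has no vanishing proper subsum. By Ramsey's theorem we can pass to a subsequence for which the partition is the same for all pairs $i<j$.

Let $L\subset\bz^d$ be the group generated by the differences of digits lying in a common block, and let $E\neq0$ be its rational span. Translating $z_{ij}$ by a vector of $E^\perp$ multiplies each block sum by a constant. So $m_B$ vanishes on $z_{ij}+E^\perp$.

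For fixed $i$, the sequence $n(i,j)$ either takes some value infinitely often or tends to infinity. After a diagonal argument and one more passage to a subsequence, one of the following holds:
\begin{itemize}
\item[(I)] for every $i$, the number $n(i,j)=n_i$ does not depend on $j>i$;
\item[(II)] for every $i$, we have $n(i,j)\to\infty$ as $j\to\infty$.
\end{itemize}
All these properties are inherited by subsequences.

\begin{lemma}\label{lemI}
In case \textup{(I)}, the pair $(R,B)$ has an integer zero.
\end{lemma}

\begin{proof}
For each $n$, the vectors $(\ee(b\cdot S^{-n}\lambda_i))_{b\in B}$ with $n_i=n$ are mutually orthogonal in $\bc^N$. There are at most $N$ of them, so $n_i\to\infty$.

Fix a non-principal ultrafilter on the indices, and let $F\supset\bc$ be the corresponding ultrapower of the field $\bc$. For $q\in\bq^d$ let $\chi(q)\in F^\times$ be the class of the sequence $(\ee(q\cdot\lambda_j))_j$. Then $\chi$ is a homomorphism, and for every $i$,
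\begin{equation}\label{eqchi}
\sum_{b\in B}\chi(R^{-n_i}b)\,\ee(-R^{-n_i}b\cdot\lambda_i)=0.
\end{equation}
Put $K=\bc(\chi(\bz^d))$, $G=\chi^{-1}(\bc^\times)$ and $G'=\chi^{-1}(K^\times)$. Since $\bc$ is algebraically closed, $G$ is a rational subspace. The group $K^\times/\bc^\times$ is free abelian, because it embeds in the group of divisors on a normal projective model of $K$. So the group $G'/G$, which embeds in it and has finite rank, is finitely generated. It is thus a discrete subgroup of $(\bq^d/G)\otimes\br$. As $R^{-n_i}\to0$, for all large $i$ and all $b,b'\in B$ we have
\begin{equation}\label{eqGG}
R^{-n_i}(b-b')\in G'\ \Longrightarrow\ R^{-n_i}(b-b')\in G.
\end{equation}

The field $K$ contains all roots of unity. Hence $K(\chi(\bq^d))$ is a Galois extension of $K$, and each $\chi(q)$ is an eigenvector of the Galois group. The characters belonging to $\chi(q)$ and $\chi(q')$ agree exactly when $q-q'\in G'$. Eigenvectors with distinct characters are linearly independent. Together with \eqref{eqGG}, this shows that for large $i$ the part of the sum \eqref{eqchi} with $R^{-n_i}b$ in any one coset of $G$ vanishes.

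The group $G\cap\bz^d$ is finitely generated, and $\chi$ takes values in $\bc$ on it. So the set of $i$ such that $\chi(q)=\ee(q\cdot\lambda_i)$ for all $q\in G\cap\bz^d$ belongs to the ultrafilter. Fix a large $i$ in this set, and put $n=n_i$. Then $\psi(q)=\chi(q)\ee(-q\cdot\lambda_i)$ defines a character of
$$(G\cap R^{-n}\bz^d)/(G\cap\bz^d),$$
which is a subgroup of the finite group $R^{-n}\bz^d/\bz^d$. Extend $\psi$ to the whole finite group. The extension has the form $q\mapsto\ee(q\cdot z)$ with $z\in\bz^d$. Dividing each of the vanishing parts of \eqref{eqchi} by one of its terms, we see that the corresponding part of $\sum_b\ee(R^{-n}b\cdot z)$ vanishes too. Thus $m_B(S^{-n}z)=0$.
\end{proof}

For case (II) we need two results from \cite{ESS02}. A solution of
\begin{equation}\group\label{equnit}
a_1y_1+\dots+a_ny_n=1,\quad(a_l\neq0),
\end{equation}
is \emph{non-degenerate} if no non-empty subsum on the left vanishes. Let $h$ be the absolute logarithmic Weil height on $\qb$.
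\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{ESS02} Over $\bc$, equation \eqref{equnit} has finitely many non-degenerate solutions in any subgroup of $(\bc^\times)^n$ of finite rank.
\item[(B)] \cite[Theorem 2.1]{ESS02} For $n\geq2$ there is $\epsilon>0$, depending only on $n$, with the following property. Let $\Gamma\subset(\qb^\times)^n$ be a subgroup of finite rank $r$. The solutions of $y_1+\dots+y_n=1$ of the form $y_l=x_lu_l$, with $x\in\Gamma$, $u_l\in\qb^\times$ and $h(u_l)\leq\epsilon$, lie in a union of proper linear subspaces whose number is bounded in terms of $n$ and $r$.
\end{itemize}
For a subgroup $\Gamma\subset\qb^\times$ write $\Gamma_\epsilon=\{xu\,|\,x\in\Gamma,\ u\in\qb^\times,\ h(u)\leq\epsilon\}$. The usual induction turns (B) into a count.

\begin{lemma}\label{lemcount}
Given $n\geq1$ and $r\geq0$, there are $\epsilon>0$ and an integer $C$ such that, for all $a_l\in\qb^\times$ and every subgroup $\Gamma\subset\qb^\times$ of rank at most $r$, equation \eqref{equnit} has at most $C$ non-degenerate solutions in $(\Gamma_\epsilon)^n$.
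\end{lemma}

\begin{proof}
The case $n=1$ is trivial. For $n\geq2$, apply (B) to the group generated by $\Gamma^n$ and $(a_1,\dots,a_n)$. Each solution then satisfies one of boundedly many non-trivial relations $\sum c_ly_l=0$. Take a minimal vanishing subsum of the non-zero terms, and divide by one of its terms. This gives a non-degenerate solution, with entries in $\Gamma_{2\epsilon}$, of one of boundedly many equations in fewer than $n$ unknowns. By induction, if $\epsilon$ is small enough, some ratio $y_l/y_{l'}$ with $l\neq l'$ belongs to a fixed set of bounded size. Once this ratio is known, two terms of \eqref{equnit} merge into one, whose coefficient is non-zero by non-degeneracy. We obtain a non-degenerate solution in $n-1$ unknowns, and induction applies again.
\end{proof}

Choose a digit $b'$ in each block $B'$. For all $i<j$, the numbers $\ee((b-b')\cdot z_{ij})$, $b\in B'\setminus\{b'\}$, form a non-degenerate solution of \eqref{equnit} with $n=|B'|-1$ and all $a_l=-1$. We call these equations the \emph{block equations}.

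\begin{lemma}\label{lempig}
In case \textup{(II)}, there are $i\neq i'$ such that, for infinitely many $j$,
$$a\cdot(z_{ij}-z_{i'j})\in\bz\quad\text{for all }a\in L.$$
\end{lemma}

\begin{proof}
Take $\epsilon$ and $C$ from Lemma \ref{lemcount}, valid for $r=d$ and all $n<N$, and put $k=C^N+1$. Write $\lambda_{i,l}$ for the coordinates of $\lambda_i$. Let $O\subset\bc$ be the $\qb$-algebra generated by the numbers $\ee(\pm\lambda_{i,l})$ with $i\leq k$, $l\leq d$.

We claim that there is a constant $H$ such that every finitely generated $\qb$-algebra $O'$ with $O\subset O'\subset\bc$ admits a $\qb$-homomorphism $\sigma:O'\to\qb$ with
\begin{equation}\label{eqH}
h(\sigma(\ee(\lambda_{i,l})))\leq H,\quad(i\leq k,\ l\leq d).
\end{equation}
By Noether normalization, $O$ is integral over a polynomial ring $\qb[t_1,\dots,t_g]$. Consider the $\qb$-homomorphisms $O\to\qb$ which send $t_1,\dots,t_g$ to roots of unity. They satisfy \eqref{eqH} with one constant $H$, because the image of $\ee(\lambda_{i,l})$ is a root of a monic polynomial of fixed degree whose coefficients have bounded height. Given $O'$, there is a non-zero $f\in O$ such that every homomorphism $O\to\qb$ which does not kill $f$ extends to $O'$ \cite[Proposition 5.23]{AtMa69}. By integrality, $f$ divides a non-zero polynomial in $t_1,\dots,t_g$. Choose roots of unity at which this polynomial does not vanish, and extend the evaluation first to $O$ and then to $O'$. This proves the claim.

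Now let $j>k$ be so large that
$$H\|R^{-n(i,j)}a\|_1\leq\epsilon,\quad(i\leq k,\ a\in B-B).$$
Let $M$ be a common denominator for the entries of the matrices $R^{-n(i,j)}$, $i\leq k$. Generate $O'$ over $\qb$ by the numbers $\ee(\pm\lambda_{i,l}/M)$ with $i\in\{1,\dots,k,j\}$, together with the reciprocals of the following numbers: all non-empty subsums on the left of the block equations for $z_{1j},\dots,z_{kj}$, and all non-zero differences $\ee(a\cdot z_{ij})-\ee(a\cdot z_{i'j})$ with $i,i'\leq k$ and $a\in B-B$. Take $\sigma$ as in the claim. It preserves non-degeneracy, and it keeps distinct solutions distinct.

Let $\Gamma$ be the group generated by the $d$ numbers $\sigma(\ee(\lambda_{j,l}/M))$. For $i\leq k$, $a\in B-B$ and $q=R^{-n(i,j)}a$, we have
$$\sigma(\ee(a\cdot z_{ij}))=\sigma(\ee(q\cdot\lambda_j))\,\sigma(\ee(-q\cdot\lambda_i)).$$
The first factor is in $\Gamma$, and the second has height at most $H\|q\|_1\leq\epsilon$. By Lemma \ref{lemcount}, the points $z_{1j},\dots,z_{kj}$ give at most $C$ different solutions of each block equation. There are at most $N$ blocks, so two of these points give the same solution for every block. The same pair $i,i'\leq k$ occurs for infinitely many $j$.
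\end{proof}

\begin{lemma}\label{lemII}
In case \textup{(II)}, the space $E$ is invariant under no positive power of $R$.
\end{lemma}

\begin{proof}
Suppose $R^\kappa E=E$ with $\kappa\geq1$. By Ramsey's theorem we may assume that $n(i,j)=c+\kappa\,m(i,j)$, with $c$ fixed and $m(i,j)\in\bz$. Choose a basis $u_1,\dots,u_r$ of $E\cap\bz^d$, and put $\bar x=(u_l\cdot x)_l\in\br^r$ for $x\in\br^d$. Then $\overline{S^\kappa x}=Q\bar x$ for an expansive integer matrix $Q$. With $y_i=\overline{S^{-c}\lambda_i}$ we have
$$\bar z_{ij}=Q^{-m(i,j)}(y_j-y_i).$$
The $y_i$ are distinct, since a block sum cannot vanish at a point of $E^\perp$. Choose $M\geq1$ with $M(E\cap\bz^d)\subset L$.

Take $i,i'$ from Lemma \ref{lempig}, and write $m=m(i,j)$, $m'=m(i',j)$. For infinitely many $j$,
\begin{equation}\label{eqco}
\bar z_{ij}-\bar z_{i'j}=Q^{-m}(y_j-y_i)-Q^{-m'}(y_j-y_{i'})\in M^{-1}\bz^r.
\end{equation}
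We let $j\to\infty$ through these values, so that $m,m'\to\infty$. If $m=m'$, the vector in \eqref{eqco} is $Q^{-m}(y_{i'}-y_i)$, which is non-zero and small. So $m\neq m'$ for large $j$, and $Q^{-m}-Q^{-m'}$ is invertible.

It follows from \eqref{eqco} that the coordinates of $y_j$, and hence those of $\bar z_{ij}$, lie in the rational span $Y$ of $1$ and the coordinates of $y_i,y_{i'}$. The group $\ee(Y)$ has finite rank and does not depend on $j$. By (A), the points $z_{ij}$ give only finitely many solutions of the block equations. So there is a fixed $w\in\br^r$ such that $\bar z_{ij}$ and $\bar z_{i'j}$ lie in $w+M^{-1}\bz^r$ for infinitely many $j$. With $m_0=\min(m,m')$, we obtain
\begin{equation}\label{eqyy}
y_{i'}-y_i=Q^m\bar z_{ij}-Q^{m'}\bar z_{i'j}\in(Q^m-Q^{m'})w+M^{-1}Q^{m_0}\bz^r.
\end{equation}

Let $\varphi:\br\to\bq$ be any $\bq$-linear map with $\varphi(1)=0$, applied to vectors coordinatewise. Then $\varphi(w)=(Q^m-Q^{m'})^{-1}\varphi(y_{i'}-y_i)$. The right side tends to $0$, because the matrices $(Q^g-I)^{-1}$, $g\geq1$, are bounded and $Q^{-m_0}\to0$. So $\varphi(w)=0$ for every such $\varphi$, and $w\in\bq^r$. Now \eqref{eqyy} shows that the non-zero vectors $Q^{-m_0}(y_{i'}-y_i)$ are rational with bounded denominators. They tend to $0$, which is a contradiction.
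\end{proof}

\begin{proof}[Proof of Theorem \ref{thgen}]
Lemma \ref{lemI} excludes case (I), and Lemma \ref{lemII} then gives the first assertion. A subspace $E$ as in that assertion cannot exist if $R$ has a scalar power. It also satisfies $E\neq\bq^d$, so $E^\perp$ contains a line. The second assertion now follows from Lemma \ref{lemint}.
\end{proof}

As an application we get the converse of \cite[Proposition 5.3]{DuJo07} in all dimensions.

\begin{corollary}
Let $R=pI_d$ with an integer $p\geq2$, and let $B$ consist of $0$ and the $d$ standard basis vectors. An infinite orthogonal set exists if and only if $d+1$ is a sum of prime divisors of $p$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{thgen}. If $d+1=q_1+\dots+q_s$ with primes $q_l\mid p$, list the $q_l$-th roots of unity for each $l$, and delete one entry equal to $1$. The remaining entries are $\ee(z_1/p),\dots,\ee(z_d/p)$ for some $z\in\bz^d$, and $m_B(z/p)=0$. Apply Lemma \ref{lemint}.
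\end{proof}

\section{Planar fractals}\label{plane}

In the plane, the subspace in Theorem \ref{thgen} is a line, and the analysis can be completed. Lemma \ref{lemint} and Theorem \ref{thinf} turn out to account for all cases.

\begin{theorem}\label{thplane}
Let $d=2$. There is an infinite orthogonal set if and only if at least one of the following holds.
\begin{enumerate}
\item The pair $(R,B)$ has an integer zero.
\item The matrix $R$ is exceptional, and $m_B$ vanishes on a line $\{x\,|\,v\cdot x=w\}$, where $w\in\bq$ and $v\in\bz^2\setminus\{0\}$ is not an eigenvector of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are sufficient, by Lemma \ref{lemint} and Theorem \ref{thinf}. Suppose that there is an infinite orthogonal set and no integer zero. We use the notation of Section \ref{orb}. We are in case (II), and $E$ is spanned by a primitive vector $v$ which is not an eigenvector of any positive power of $R$. In particular $R$ has no scalar power. Put
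$$\delta=\det R,\qquad\ell_n(x)=R^{-n}v\cdot x.$$

Each block sum at a point $x$ is a unimodular multiple of a non-zero polynomial in $\ee(v\cdot x)$. So $v\cdot z_{ij}$ takes finitely many values modulo $\bz$. By Ramsey's theorem we may assume that, for some $w\in\br$,
\begin{equation}\label{eqline}
\ell_{n(i,j)}(\lambda_j-\lambda_i)\in w+\bz,\quad(i<j).
\end{equation}
The mask vanishes on the line $v\cdot x=w$. It remains to show that $\delta$ divides $(\tr R)^2$ and that $w$ is rational.

\emph{Step 1: $w\notin\bz[1/\delta]$.} The groups $\ell_n(\bz^2)$ increase with $n$ and contain $\bz$. For a prime $p\mid\delta$, the vectors $R^{-n}v$ are $p$-adically unbounded, because $v,Rv$ is a basis and $|\det R^{-n}|_p\to\infty$. So the union of these groups is $\bz[1/\delta]$. If it contained $w$, there would be an integer zero.

\emph{Step 2: $\delta$ divides $(\tr R)^2$.} By Step 1 there is a $\bq$-linear map $\varphi:\br\to\bq$ with $\varphi(1)=1$ and $w':=\varphi(w)\notin\bz[1/\delta]$. Put $x_i=\varphi(\lambda_i)\in\bq^2$. Then
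\begin{equation}\label{eqrat}
\ell_{n(i,j)}(x_j-x_i)\in w'+\bz,\quad(i<j).
\end{equation}
Choose a prime $q\nmid\delta$ with $|w'|_q>1$. The forms $\ell_n$ have coefficients in $\bz_q$, so the $x_i$ lie in distinct cosets of $\bz_q^2$. By the pigeonhole principle, no subsequence of $(x_i)$ is $q$-adically bounded.

Suppose that $\delta\nmid(\tr R)^2$, so that $|\delta|_p<|\tr R|_p^2$ for some prime $p$. Extend $|\cdot|_p$ and $|\cdot|_q$ to the field $K$ generated by the eigenvalues $\alpha,\beta$ of $R$. We can label these so that $|\alpha|_p<|\beta|_p\leq1$. Also $|\alpha|_q=|\beta|_q=1$. Decomposing $v$ into eigenvectors gives coordinates $\xi,\eta$ on $K^2$ with
$$\ell_n=\alpha^{-n}\xi+\beta^{-n}\eta.$$
Write $\xi_i,\eta_i$ for the coordinates of $x_i$. By \eqref{eqrat} with $i=1$, if $\xi_j$ is $q$-adically bounded along a subsequence, then so are $\eta_j$ and $x_j$. Hence no subsequence of $(\xi_j)$ is $q$-adically bounded. In particular we may assume that the $\xi_j$ are distinct.

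Put $\rho=\alpha/\beta$ and multiply \eqref{eqrat} by $\alpha^{n(i,j)}$. Since $|\alpha|_p<1$ and $|\rho|_p<1$, we find that for each fixed $i$,
\begin{equation}\label{eqlim}
\xi_j+\rho^{n(i,j)}\eta_j\to\xi_i\quad\text{$p$-adically, as }j\to\infty.
\end{equation}
As $\xi_1\neq\xi_2$, we have $n(1,j)\neq n(2,j)$ for large $j$. Interchanging the labels $1$ and $2$ in \eqref{eqlim} if necessary, restrict $j$ to an infinite set on which $n(2,j)-n(1,j)$ is a positive constant or tends to $+\infty$. Then $\rho^{n(2,j)-n(1,j)}$ tends $p$-adically to some $\theta\in K$ with $\theta\neq1$. Taking differences in \eqref{eqlim} and dividing, we get for each $i\geq3$ the $p$-adic limit
$$\rho^{n(i,j)-n(1,j)}\to1+(\theta-1)\frac{\xi_i-\xi_1}{\xi_2-\xi_1}.$$
A $p$-adic limit of integer powers of $\rho$ is either $0$ or a power of $\rho$. So the element of $K$ on the right has $q$-adic absolute value at most $1$, for every $i\geq3$. Thus $(\xi_i)$ is $q$-adically bounded, a contradiction. We conclude that $R$ is exceptional.

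\emph{Step 3: $w$ is rational.} Otherwise there is a $\bq$-linear map $\varphi:\br\to\bq$ with $\varphi(1)=0$ and $\varphi(w)=1$. Now put $x_i=\varphi(\lambda_i)$. By \eqref{eqline},
$$\ell_{n(i,j)}(x_j-x_i)=1,\quad(i<j).$$
The $x_i$ are therefore distinct. For $i\neq i'$, the equality $n(i,j)=n(i',j)=n$ forces $\ell_n(x_i-x_{i'})=0$. This can hold for at most one $n$, since any two of the forms $\ell_n$ are independent. So $n(i,j)\neq n(i',j)$ for large $j$. Moreover $\ell_{n(i,j)}(x_j)\to1$ in $\br$ as $j\to\infty$, for each $i$. Consequently, for every $k$ there are a point $x$ and $k$ integers $n$ of the same parity with
\begin{equation}\label{eqhalf}
1/2\leq\ell_n(x)\leq2.
\end{equation}

Let $n_0$ be the least of these integers, and put $f(m)=\ell_{n_0+2m}(x)$. This sequence satisfies a linear recurrence of order two whose characteristic roots are the eigenvalues of $R^{-2}$. Since $R$ has real eigenvalues, the roots satisfy $0<\gamma_2\leq\gamma_1<1$. Put $U(m)=\sum_{l=0}^{m-1}\gamma_1^l\gamma_2^{m-1-l}$. For $a,c\geq1$, the recurrence gives
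$$U(a)f(a+c)=U(a+c)f(a)-(\gamma_1\gamma_2)^aU(c)f(0).$$
We also have $\gamma_1^{m-1}\leq U(m)\leq m\gamma_1^{m-1}$ and $U(a+c)=\gamma_1^cU(a)+\gamma_2^aU(c)$. Hence
$$|f(a+c)|\leq(1+2c)\gamma_1^c\max(|f(0)|,|f(a)|).$$
Let $n_0+2a$ be the second of the $k$ integers in \eqref{eqhalf}, and let $n_0+2a+2c$ be the last. Then $c\geq k-2$ and $1/2\leq2(1+2c)\gamma_1^c$. This is impossible for large $k$.
\end{proof}

\begin{corollary}
Let $d=2$. Li's conjecture fails for $R$ and some digit set $B$ if and only if $R$ is exceptional and $6\nmid\det R$.
\end{corollary}

\begin{proof}
A counterexample has no integer zero by Lemma \ref{lemint}, so $R$ is exceptional by Theorem \ref{thplane}. If $6\mid\det R$, then $W(R)$ contains every $N\geq2$ and the conjecture asserts nothing. Conversely, let $R$ be exceptional, and let $N\in\{2,3\}$ not divide $\det R$. Then $N\notin W(R)$. Choose $v\in\bz^2\setminus\{0\}$ which is not an eigenvector, and apply Theorem \ref{thinf} to $B=\{0,v,\dots,(N-1)v\}$ with $w=1/N$.
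\end{proof}

\begin{remark}\label{remunb}
When all orthogonal sets are finite, their sizes need not be bounded. Take
$$R=\begin{bmatrix}1&-2\\2&1\end{bmatrix},\qquad B=\{(0,0),(1,0)\}.$$
Here $2\notin W(R)$ and $\det R=5$ does not divide $(\tr R)^2=4$. By Lemma \ref{lemint} and Theorem \ref{thplane}, every orthogonal set is finite.

On the other hand, $R$ has no scalar power, and we can run the proof of Theorem \ref{thinf} with $v=(1,0)$, $w=1/2$ and $P=\{2\}$. The numbers $s,a_m,b_m$ now lie in $\bz[1/5]\subset\bz_2$, which does not affect the $2$-adic estimates. We obtain an infinite sequence $(x_i)$ such that for all $i<j$ there is $n\geq1$ with $v\cdot S^{-n}(x_j-x_i)\in\frac12+\bz[1/5]$. Any finite part of this sequence becomes an orthogonal set after multiplication by a large power of $5$.
\end{remark}

\section{Concluding remarks}

In the plane, an infinite orthogonal family exists either because the orbit of the zero set of the mask meets the integer lattice, or because a line of zeroes sweeps out a dense part of a $p$-adic cone. For matrices with a scalar power only the first cause operates, in every dimension. For other matrices in dimensions $d\geq3$, Theorem \ref{thgen} gives a necessary condition but not a full classification.

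We have not shown that any family from Theorem \ref{thinf} is complete. So our examples refute the finiteness assertion in Li's conjecture, and do not decide its consequence that $\mu_B$ is not spectral. We expect this consequence to survive, in the following stronger form.

\begin{conjecture}
If $\mu_B$ is a spectral measure, then $(R,B)$ has an integer zero.
\end{conjecture}

Theorems \ref{thgen} and \ref{thplane} prove this when $R$ has a scalar power, when $m_B$ vanishes on no line, and for all planar matrices that are not exceptional.

\end{document}
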